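\documentclass[11pt]{article}
\usepackage{microtype,amsmath,amssymb,amsthm,fullpage}

\newcommand{\sSAT}{\#\mathsf{SAT}}
\newcommand{\DNNF}{\mathsf{DNNF}}
\newcommand{\decDNNF}{\mathsf{dec}\text{-}\mathsf{DNNF}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\Scan}{\mathsf{Scan}}
\newcommand{\Fix}{\mathsf{Fix}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\calC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Exhaustive DPLL versus dynamic programming for $\sSAT$:\\ separations in both directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact model counters rely either on exhaustive DPLL, whose traces are decision $\DNNF$, or on dynamic programming along a decomposition, whose traces are structured $\DNNF$. Capelli separated the two methods in one direction, with a lower bound of $2^{\Omega(\sqrt n)}$ on $\beta$-acyclic formulas, and asked about the other direction. We prove that they are exponentially incomparable. The gap on $\beta$-acyclic formulas is $2^{\Theta(n)}$. The opposite gap, on formulas of polynomial size and PS-width, is $2^{\sqrt n}$ up to polylogarithmic factors in the exponent. We also settle the open case of incidence treewidth: every CNF of size $N$ and incidence treewidth $k$ has a decision $\DNNF$ of size $2^{2^{O(k)}}N^{O(1)}$, and the double exponential is necessary. As a byproduct, unsatisfiable formulas have resolution refutations of FPT length in their incidence treewidth.
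\end{abstract}

\section{Introduction}

The problem $\sSAT$ asks for the number of models of a CNF-formula. Most solvers attack it by \emph{exhaustive DPLL}: they branch on variables, split the residual formula into independent parts, and cache the results. Most tractability theorems use \emph{dynamic programming} along a decomposition of the formula. A general algorithm of the second kind is that of S\ae ther, Telle and Vatshelle~\cite{STV}, the \emph{STV-algorithm}. It runs in polynomial time when given a decomposition of polynomial PS-width.

Capelli~\cite{Cap} compared the two methods through the circuits that they implicitly build: decision $\DNNF$ ($\decDNNF$) for the first~\cite{HD}, and structured $\DNNF$ for the second~\cite{BCMS}. He proved that $\beta$-acyclic formulas have $\decDNNF$ of linear size, although some of them need structured $\DNNF$ of size $2^{\Omega(\sqrt n)}$, where $n$ is the number of variables. He left open whether the classes solved by the STV-algorithm have small $\decDNNF$. If they did, exhaustive DPLL would be the stronger method on these classes.

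\paragraph{Contributions.} Our first result, Theorem~\ref{thm:sep}, turns Capelli's separation into an exponential separation in both directions. We give formulas of size $O(n^2)$ and polynomial PS-width whose $\decDNNF$ have size $2^{\Omega(\sqrt n)}$, which answers his question negatively. By Theorem~\ref{thm:psup}, this exponent is optimal up to polylogarithmic factors. In the original direction, a closer count in Capelli's argument gives $2^{\Omega(n)}$, and we show that this is optimal in terms of both the number of variables and the size of the formula.

We then compare the methods on formulas of size $N$ and incidence treewidth $k$, where dynamic programming needs $2^{O(k)}N^{O(1)}$ steps. For $1\le k\le \log N$, we prove that the worst-case $\decDNNF$ size is
\[
N^{\Theta(\lambda(N,k))},\qquad\text{where}\quad \lambda(N,k)=1+\frac{k}{\log\bigl(2+(\log N)/k\bigr)}
\]
(Theorems~\ref{thm:twup} and~\ref{thm:twlow}). For every $k$ the size is at most $2^{2^{O(k)}}N^{O(1)}$, and no bound of the form $2^{2^{o(k)}}N^{O(1)}$ holds. This solves Open Question~1 of Cal\`i and Razgon~\cite{CR25}. The construction also gives resolution refutations of length $2^{2^{O(k)}}N^{O(1)}$ (Corollary~\ref{cor:res}), which answers a question recorded in~\cite{CCR}.

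\paragraph{Methodology.} The exponential lower bound uses two halves that point into each other. Each pointer is selected by the champion of a tournament. A suitable order evaluates it with little memory, but a few queries say almost nothing about it.

For treewidth, the difficulty is to discover which long clauses are satisfied in a subtree without remembering where they were satisfied. Each time we find a true literal, we split off a small subtree around it and forget its contents. These subtrees shrink rapidly from one clause to the next, and this pays for what must be remembered. The lower bound shows that every circuit faces the same recurrence.

\paragraph{Related work.} Exponential lower bounds for $\decDNNF$, including separations from deterministic $\DNNF$, are due to Beame et al.~\cite{BLRS}. Capelli's question requires more, namely hard CNF-formulas that have small width. Our tournament is the sink function used in~\cite{CMS}, and our argument adapts the classical method of mixed functions for read-once branching programs~\cite{Weg}.

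Formulas of bounded \emph{primal} treewidth have $\decDNNF$ of FPT size~\cite{OD}. For incidence treewidth, the general upper bound was $N^{O(k)}$. Non-FPT lower bounds were known for ordered and for structured $\decDNNF$~\cite{CCR,CR25}, and for those with imbalanced conjunctions~\cite{Raz25}. FPT upper bounds were known when deleting a constant number of clauses leaves bounded primal treewidth~\cite{CR25}. For resolution, special cases are treated in~\cite{CR19}. Cai and Li~\cite{CL} recently obtained length $O(N)\cdot\omega^{O(k)}$ for clauses of width at most $\omega$, which is FPT when $\omega=n^{o(1)}$. Section~\ref{sec:twlow} borrows from Razgon~\cite{Raz16,Raz25} the use of thickened trees and random vertex covers. It also uses the standard three-subtree argument for pathwidth.

\paragraph{Organization of the paper.} Section~\ref{sec:prel} fixes notation. Section~\ref{sec:comp} contains the compilations into $\decDNNF$. Section~\ref{sec:sep} proves the two exponential separations, and Section~\ref{sec:twlow} proves the lower bound for treewidth. The lower bound proofs do not depend on Section~\ref{sec:comp}.

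\section{Preliminaries}\label{sec:prel}

\subsection{CNF-formulas}

The \emph{size} of a formula is its number of literal occurrences. Input formulas have no empty or tautological clause, and have size at least $2$. For a partial assignment $\rho$, we obtain $F[\rho]$ by deleting the satisfied clauses and the false literals. Clauses keep their identity under this operation, even if they become equal. Logarithms are in base $2$.

\subsection{Structure of formulas}

The \emph{incidence graph} of $F$ joins each clause to its variables. Its treewidth is the \emph{incidence treewidth} of $F$. The formula is \emph{$\beta$-acyclic} if its variables can be ordered so that, for each variable $x$, the variable sets of the clauses containing $x$ form a chain once the variables before $x$ are deleted.

A \emph{branch decomposition} of $F$ is a binary tree whose leaves are the variables and clauses of $F$. Each of its edges defines a cut $(A,B)$ of the leaves. A \emph{pattern from $A$ to $B$} is the set of all clauses of $B$ that are satisfied by a given assignment of the variables of $A$. The \emph{PS-width} of the decomposition is the largest number of patterns over all cuts and both directions. Its \emph{MIM-width} is the largest size of an induced matching in the bipartite graph formed by the incidence edges across a cut. The PS-width and MIM-width of $F$ are the minima over all decompositions. Neither increases when variables are assigned or clauses are deleted.

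\subsection{Knowledge compilation}

A $\DNNF$ is an $\{\land,\lor\}$-circuit over literals in which the inputs of each $\land$-gate have disjoint sets of variables. It is \emph{deterministic} if the inputs of each $\lor$-gate have no common model. It is \emph{structured} if there is one binary tree on the variables such that each $\land$-gate splits its variables as some node of the tree does.

\begin{theorem}[\cite{STV,BCMS}]\label{thm:stv}
A formula of size $N$ and PS-width $p$ has a structured deterministic $\DNNF$ of size $(pN)^{O(1)}$. A formula of incidence treewidth $k$ has PS-width $2^{O(k)}$.
\end{theorem}

We view a $\decDNNF$ as a directed acyclic graph with an output node, sinks $0$ and $1$, \emph{decision nodes} that test a variable, and binary \emph{$\land$-nodes}. We write $f_v$ for the function computed at $v$, and $\var(v)$ for the set of variables tested at or below $v$. No path tests a variable twice, and the two children of an $\land$-node have disjoint sets of variables. The size $|D|$ is the number of nodes. It is polynomially related to the circuit size used in~\cite{Cap}.

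A model $\alpha$ of $D$ \emph{visits} $v$ if some path from the output to $v$ follows $\alpha$ at each decision node. The tests on such a path, and the other children of its $\land$-nodes, involve no variable of $\var(v)$. This gives the usual exchange property:
\begin{equation}\label{eq:rect}
\text{if models $\alpha,\beta$ visit $v$, then $\beta$ on $\var(v)$ together with $\alpha$ elsewhere is a model.}\tag{$\star$}
\end{equation}

\section{Compilation of formulas of small width into $\decDNNF$}\label{sec:comp}

We prove two upper bounds. The first limits the gap in Capelli's question. The second takes up most of this section.

\begin{theorem}\label{thm:psup}
Let $F$ have $n$ variables and size $N$. If $F$ has PS-width $p$, it has a $\decDNNF$ of size $2^{O(\sqrt n\,\log^2(2p)\log^3N)}$. If $F$ has MIM-width $k$, it has one of size $2^{O(k\log^3N)}$.
\end{theorem}

\begin{theorem}\label{thm:twup}
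A formula of size $N$ and incidence treewidth at most $k$ has a $\decDNNF$ of size $2^{2^{O(k)}}N^{O(1)}$. If $k\le\log N$, it has one of size $N^{O(\lambda(N,k))}$.
\end{theorem}

\subsection{Branching on frequent literals}

\begin{proof}[Proof (of Theorem~\ref{thm:psup})]
Take a cut $(A,B)$ of an optimal decomposition with at most two thirds of the leaves on each side. Let $\calC$ be the set of clauses of $B$ that have a variable in $A$. We claim that, if $\calC\neq\emptyset$, some literal on $A$ occurs in a fraction at least $\delta$ of $\calC$. Here $\delta=1/(2k)$ for MIM-width, and $\delta=1/(4r^2\sqrt n)$ with $r=\lfloor\log p\rfloor+1$ for PS-width.

For MIM-width, take a minimal set of variables of $A$ that meets every clause of $\calC$. Each of these variables has a private clause, so they define an induced matching. There are thus at most $k$ of them, and the claim follows.

For PS-width, suppose that the claim fails. Restrict the clauses of $\calC$ to $A$, designate one variable in each, and sample $r$ clauses independently. Two given samples contain opposite literals with probability at most $2n\delta^2$. The designated variable of one occurs in another with probability at most $2\delta$. Since $r^2n\delta^2+2r^2\delta<1$, some choice avoids all these events. We can then falsify all $r$ samples and flip any subset of their designated variables. This gives $2^r>p$ patterns, a contradiction.

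Test the variable of a frequent literal, simplify the formula, and repeat until $\calC$ is empty. One answer shrinks $\calC$ by a factor $1-\delta$, and the other does not enlarge it. A branch has at most $n$ tests, of which $O(\delta^{-1}\log N)$ get the shrinking answer. The decision tree therefore has size $2^{O(\delta^{-1}\log^2N)}$. Continue in the same way with $A$ and $B$ exchanged. At each leaf, the formula is now the conjunction of two formulas on disjoint variables, one within $A$ and one within $B$. We compile them recursively. The recursion has depth $O(\log N)$, so the total size is $2^{O(\delta^{-1}\log^3N)}$.
\end{proof}

\subsection{From tree decompositions to layouts}

A \emph{layout} of height $h$ places the variables on distinct leaves of the complete binary tree $T$ of height $h$. Let $X_t$ be the set of variables in the subtree $T_t$ rooted at $t$. A clause is \emph{internal} to $t$ if all its variables lie in $X_t$. It \emph{crosses} $t$ if it has variables both inside and outside $X_t$. We write $F_t$ for the set of internal clauses and $\partial t$ for the set of crossing clauses. The \emph{width} of the layout is $\max_t|\partial t|$.

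\begin{lemma}\label{lem:copies}
Let $F$ have size $N$ and incidence treewidth $k$. By replacing variables with copies and adding clauses that force the copies of each variable to be equal, one obtains a formula $F'$ with a layout of height $O(\log N)$ and width at most $18(k+1)$. If $F'$ has a $\decDNNF$ of size $s$, then $F$ has one of size $O(Ns)$.
\end{lemma}

\begin{proof}
The incidence graph has a rooted binary tree decomposition of depth $O(\log N)$ with bags of size at most $3k+3$~\cite{Bod}. Create a copy $x_b$ for each bag $b$ containing the variable $x$. For adjacent bags $b,b'$ containing $x$, add two clauses expressing $x_b=x_{b'}$. In each clause $C$ of $F$, replace each variable $x$ by a copy $x_b$ such that $C\in b$.

Attach to each bag a balanced binary tree holding its copies. Split each node with three children in two, and pad with empty leaves. In the resulting layout, each set $X_t$ consists, for some bag $b$, of some copies at $b$ and of all copies in some of the subtrees below $b$. A clause crossing $t$ is therefore either a clause in $b$ or an equality clause involving a copy at $b$. There are at most $6(3k+3)$ such clauses.

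For the second claim, identify each variable of $F$ with one of its copies, and let $D$ compute $F'$. We may assume that $F'$ is satisfiable, that every node is reachable, and that only the sink $0$ computes $0$. For any other node $v$, let $L_v$ be the set of literals implied by $f_v$, and let $Z_v$ be the set of variables of $\var(v)$ that do not occur in $L_v$. Choose an assignment outside $\var(v)$ that follows a path to $v$ and satisfies the other children of the $\land$-nodes on that path. Together with any model of $f_v$, it gives a model of $F'$. Hence, if $Z_v$ contains one copy of a variable, it contains them all.

Let $g_v$ be the projection of $f_v$ to the variables of $F$ in $Z_v$. We compute $g_v$ bottom-up, using only these variables.
\begin{itemize}
\item At an $\land$-node, $g_v$ is the conjunction of the functions of the children.
\item At a decision node with one child $0$, it is the function of the other child.
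\item Otherwise $v$ tests a copy of some $x\in Z_v$ and has satisfiable children $v_0,v_1$. We have $Z_{v_i}\subseteq Z_v$, and $x\notin Z_{v_i}$ because the tested copy is not in $Z_{v_i}$. We test $x$. On answer $i$, we take the conjunction of $g_{v_i}$ with the literals of $L_{v_i}$ on variables of $F$ in $Z_v\setminus\{x\}$.
\end{itemize}
Each step adds $O(N)$ nodes. Finally, we conjoin the literals on variables of $F$ that are implied at the output.
\end{proof}

\subsection{Constructing the $\decDNNF$}

\begin{proposition}\label{prop:layout}
Let $F$ have a layout of height $h$ and width at most $w$. For every integer $c$ with $1\le c\le w$, the formula $F$ has a $\decDNNF$ of size $2^{O(ch+w^2e^{w/c})}$.
\end{proposition}

Define
\[
A_1=2,\qquad J_i=\lceil A_i/c\rceil,\qquad A_{i+1}=A_i+J_i+w+2,
\]
and put $A=A_{w+1}$ and $J=J_w$. The sequence $J_i$ is nondecreasing. From $A_{i+1}\le(1+1/c)A_i+w+3$ we get $A\le c(w+5)e^{w/c}$. Thus both $A$ and $wJ$ are $O(w^2e^{w/c})$.

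We build \emph{programs}. These are branching programs with labelled sinks and with additional nodes of out-degree one that \emph{emit} a formula, called a \emph{remainder}. A remainder is emitted at a node of $T$, and it comes with a \emph{domain} that contains its variables. Along every path, no variable will be assigned twice, and the emitted domains will be pairwise disjoint and contain no assigned variable. An emitting node will later become an $\land$-node.

Let $\rho$ denote the current partial assignment. We use two descriptions of a node $t$ of $T$.
\begin{itemize}
\item The node $t$ is \emph{open with state} $S\subseteq\partial t$ if nothing has been emitted in $T_t$, and $\rho$ on $X_t$ does exactly what is needed to falsify all literals on $X_t$ of the clauses in $S$. Every descendant $u$ is then open with state $S\cap\partial u$.
\item The node $t$ is \emph{closed with result} $R\subseteq\partial t$ if each clause of $R$ has a true literal on $X_t$, each clause of $\partial t\setminus R$ has only false literals on $X_t$, and the remainders emitted in $T_t$ have conjunction $F_t[\rho]$. No variable below a closed node is ever tested again.
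\end{itemize}

\begin{lemma}\label{lem:scan}
Let $C\in\partial t$. There is a program $\Scan(t,S,C)$ that starts with $t$ open with state $S$, acts only on $X_t$, and ends in one of two ways:
\begin{itemize}
\item a \emph{miss}: $t$ is open with state $S\cup\{C\}$;
\item a \emph{hit}: $t$ is closed with a result $R$ that contains $C$, and the sink is labelled $R$.
\end{itemize}
If $t$ has height $j$, the program has at most $2^{A+1+(c+1)j}$ non-sink nodes.
\end{lemma}

\begin{proof}
If $t$ is a leaf, test its variable unless it is already assigned. If the literal of $C$ is false, report a miss. Otherwise emit the constant $F_t[\rho]$, with empty domain, and report a hit. This takes at most two nodes.

If $t$ is not a leaf, list $\partial t$ as $C_1=C,C_2,\dots$ and perform one \emph{round} for each clause. The \emph{pieces} of round $i$ are the descendants of $t$ at distance $j_i=\min(j,J_i)$. Round $i$ is skipped if $C_i$ belongs to the result of a piece hit in an earlier round. Otherwise, consider from left to right the pieces $u$ that are crossed by $C_i$ and do not lie in the subtree of a piece hit earlier. Call $\Scan(u,S_u,C_i)$ on each, and end the round at the first hit.

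Between rounds, we remember only the \emph{history}. For each completed round, it records either that there was no hit, or the piece hit and its result. The history determines which calls were made and which of them missed. Since $j_i$ is nondecreasing, each piece $u$ considered in round $i$ lies in the subtree of exactly one piece of each earlier round, and that piece was not hit. So $u$ is open with state
\begin{equation}\label{eq:state}
S_u=\partial u\cap\bigl(S\cup\{C_l : \text{a call in an earlier round $l$ missed on $u$ or on an ancestor of $u$}\}\bigr),
\end{equation}
and this state is determined by the history. The calls are therefore legitimate.

If round $1$ has no hit, stop and report a miss. Otherwise perform all the rounds. At the end, each $C_i$ either belongs to the result of a hit piece or has only false literals on $X_t$. The history thus determines the result $R$ for $t$, and $C\in R$.

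To close $t$, emit the restriction by $\rho$ of those clauses of $F_t$ that are not internal to a hit piece. Its domain is the set of unassigned variables of $X_t$ outside the hit pieces. Each of these clauses that meets a hit piece crosses it. It is then either satisfied there or falsified on that piece, as the result records. Outside the hit pieces, the history determines $\rho$. Hence the remainder has its variables in the stated domain, and it is determined by $t,S,C$ and the history. The conditions on tests and domains hold by induction.

It remains to count nodes. Before round $i$, the number of histories is at most
\[
\prod_{l<i}(2^{J_l+w}+1)\le2^{A_i-i-1}.
\]
We need one copy of a subprogram for each round, history and piece, and one emitting node for each final history. If $P(j)$ denotes the largest number of non-sink nodes at height $j$, then
\[
P(j)\le2^A+\sum_{i=1}^w2^{A_i-i-1}\,2^{j_i}\,P(j-j_i).
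\]
Let $Q=2^{A+1+(c+1)j}$. If $j_i=J_i$, then by induction the $i$th term is at most $2^{-i-1}2^{A_i-cJ_i}Q\le2^{-i-1}Q$. If $j_i=j$, the same bound follows from $P(0)\le2$. Hence $P(j)\le2^A+Q/2\le Q$.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:layout})]
We allow one more kind of remainder: the formula $F_t[\rho]$ for an open node $t$, whose domain is the set of unassigned variables of $X_t$. It has no hit pieces and is determined by $t$ and its state. In particular, $F$ is a remainder at the root. Altogether there are $2^{O(h+w+A)}$ descriptions of remainders. We build one circuit for each description, using only variables of its domain, by induction on the height of $t$. At a leaf there is at most one variable, so this is immediate.

Let $G$ be a remainder at an inner node $t$ of height $j$. Let $U$ be the set of descendants of $t$ at distance $\min(j,J)$ that do not lie in the subtree of a hit piece. As in~\eqref{eq:state}, when $G$ is emitted each $u\in U$ is open, with a state determined by the description of $G$. We have
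\[
G=G'\land\bigwedge_{u\in U}F_u[\rho],
\]
where each clause of $G'$ crosses every $u\in U$ in which it has a variable.

The program for $G$ rejects if $G$ contains an empty clause. Otherwise it closes the nodes of $U$ from left to right. To close $u$, it calls $\Scan$ at $u$ on the clauses of $\partial u$ in turn, updating the state after each miss, until there is a hit. If all calls miss, then $u$ is open with state $\partial u$, and emitting $F_u[\rho]$ closes it with result $\emptyset$. The program rejects as soon as it has closed all nodes of $U$ met by some clause of $G'$ without finding that clause in a result. If this never happens, it accepts.

For this, the program only has to remember the status of the clauses of $G'$ that meet both a closed node of $U$ and an unprocessed one. A proper prefix of the level of $U$ in $T_t$ is covered exactly by at most $J$ subtrees, and each such clause crosses the root of one of them. So $wJ$ bits suffice, and the program has $O(2^h2^{wJ}wP(h))$ nodes.

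An assignment satisfies $G$ exactly when the program accepts it and it satisfies every remainder emitted on its path. These remainders are at proper descendants of $t$, so their circuits have been built. Replace each emitting node by an $\land$-node whose children are its successor and the shared circuit of its remainder. The conditions on tests and domains make the result a $\decDNNF$. Multiplying the number of remainders by the size of a program gives $2^{O(ch+A+wJ)}$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:twup})]
Apply Lemma~\ref{lem:copies} and Proposition~\ref{prop:layout}, with $w=18(k+1)$ and $h=O(\log N)$. The choice $c=1$ gives the first bound.

If $k\le\log N$, pad the layout so that $h\ge w$ and $h=\Theta(\log N)$. Let $\gamma=1+\ln\sqrt{h/w}$ and $c=\lceil w/\gamma\rceil$. Since $\gamma\le\sqrt{h/w}$, we have
\[
w^2e^{w/c}\le e\,w^2\sqrt{h/w}\le e\,wh/\gamma\le e\,ch.
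\]
The size is thus $2^{O(ch)}$, and $c=O(\lambda(N,k))$.
\end{proof}

\begin{corollary}\label{cor:res}
An unsatisfiable formula of size $N$ and incidence treewidth $k$ has a resolution refutation of length $2^{2^{O(k)}}N^{O(1)}$.
\end{corollary}

\begin{proof}
Take the programs built for the formula $F'$ of Lemma~\ref{lem:copies}, with $c=1$, and start in the program for $F'$ itself. At an emitting node, jump to the program of the remainder if that remainder is unsatisfiable, and otherwise continue. An unsatisfiable remainder at a leaf is handled with at most one test.

The emitted domains are disjoint and unassigned. So the program of an unsatisfiable remainder cannot accept along a path that emits only satisfiable remainders. Every path therefore ends in a rejection, which names a clause of $F'$. All literals of that clause have been falsified along the path.

We have obtained a read-once branching program that finds a falsified clause of $F'$. Such a program yields a resolution refutation with no more lines than the program has nodes~\cite[Chapter~4]{Kra}. Now substitute $x$ for every copy of $x$. Each clause of $F'$ becomes a clause of $F$ or a tautology. Resolution is closed under such substitutions, without increase in length.
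\end{proof}

\section{Exponential separations in both directions}\label{sec:sep}

We now show that neither method simulates the other.

\begin{theorem}\label{thm:sep}
\leavevmode
\begin{enumerate}
\item There is an infinite family of $\beta$-acyclic formulas, with $n$ variables and at most $n$ clauses, whose structured $\DNNF$ have size $2^{\Omega(n)}$. Every $\beta$-acyclic formula with $n$ variables and size $N$ has a structured deterministic $\DNNF$ of size $2^{O(\min(n,\sqrt N))}$.
\item There is an infinite family of formulas, with $n$ variables, size $O(n^2)$ and PS-width $O(n^{3/2})$, whose $\decDNNF$ have size $2^{\Omega(\sqrt n)}$.
\end{enumerate}
\end{theorem}

The formulas in part 1 have $\decDNNF$ of linear size~\cite[Theorem~8]{Cap}. Those in part 2 have structured deterministic $\DNNF$ of polynomial size, by Theorem~\ref{thm:stv}.

\subsection{Formulas that are hard for dynamic programming}

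The lower bound in part 1 is Capelli's argument. The only change is that we count the clauses of the actual hard instances, where he uses a general quadratic bound.

\begin{proof}[Proof (of Theorem~\ref{thm:sep}, part 1)]
There are monotone $\beta$-acyclic formulas $F$ whose MIM-width is linear in the number $n$ of vertices of their incidence graph, counting both variables and clauses~\cite[Corollary~37 of the arXiv version]{BCM}. Obtain $\hat F$ by adding a fresh variable to each clause. This formula is $\beta$-acyclic, since the fresh variables can be ordered first, and it has exactly $n$ variables. If a monotone formula $F$ has MIM-width $k$, every structured $\DNNF$ for $\hat F$ has size at least $2^{k/2}$~\cite[Theorem~12]{Cap}. This proves the lower bound.

An ordered decision tree gives the upper bound $2^{O(n)}$. For the other bound, delete the clauses with more than $\sqrt N$ variables. There are at most $\sqrt N$ of them, and what remains is $\beta$-acyclic. In its variable order, each variable and its later neighbours in the primal graph lie in a single clause. So its primal treewidth is less than $\sqrt N$. Adding the deleted clauses to every bag shows that the original formula has incidence treewidth $O(\sqrt N)$. Theorem~\ref{thm:stv} concludes.
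\end{proof}

\subsection{Formulas that are hard for exhaustive DPLL}

Let $m$ be large and let $r=2\lceil\log m\rceil+1$. The formula $F_m$ has two \emph{sides}, each with \emph{players} $1,\dots,m$. On each side there is a \emph{match} variable for every pair of players, whose value says which of the two wins. Each player also has an \emph{address} consisting of $r$ variables. A \emph{champion} is a player who wins all its matches, so each side has at most one.

A side has at most $m^2$ variables. We can therefore fix, for each side, a map $\sigma\mapsto\ell_\sigma$ from $\{0,1\}^r$ onto the literals of the other side. For each side, each player $i$ and each $\sigma$, the formula contains the clause
\[
(\text{$i$ is the champion})\land(\text{the address of $i$ is $\sigma$})\ \rightarrow\ \ell_\sigma .
\]
We call the premise its \emph{body} and the variable of $\ell_\sigma$ its \emph{head}. The formula has $n=\Theta(m^2)$ variables and size $O(m^4)$.

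\begin{lemma}\label{lem:psw}
The PS-width of $F_m$ is $O(m^3)$.
\end{lemma}

\begin{proof}
Order the variables of a side as follows. For $j=2,\dots,m$, list the matches $\{i,j\}$ with $i<j$. Then list the addresses. Fix an initial segment of this order. We first count the possible sets of bodies that an assignment of the segment leaves uncontradicted.

Suppose that the segment ends among the matches $\{i,j\}$ with $i<j$. At most one of the players $1,\dots,j-1$ is unbeaten, and all players after $j$ are unbeaten. This gives at most $2m$ sets. If the segment contains all matches, the set is determined by the champion, if there is one, and the assigned part of its address. This gives at most $m2^r+1=O(m^3)$ sets.

Now list the variables of the first side in this order, followed by those of the second side in reverse order. Insert each clause immediately after its head, and take the linear branch decomposition of the list. A cut that isolates one element has at most two patterns in each direction.

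Consider any other cut, and the patterns from one part $A$ to the other part $B$. At most one variable of $A$ is the head of a clause of $B$. If the variables of $A$ all belong to one side, they form an initial segment of that side's order. Otherwise $A$ contains a whole side, and all clauses of $B$ have their body on that side. In both cases, the pattern is determined by one bit and one of the sets counted above.
\end{proof}

\begin{lemma}\label{lem:mixed}
Let $\rho$ assign a set $Q$ of at most $k=\lfloor(m-5)/2\rfloor$ variables.
\begin{enumerate}
\item If $\rho'\ne\rho$ also has domain $Q$, then $F_m[\rho']\not\equiv F_m[\rho]$.
\item The function $F_m[\rho]$ depends on every variable outside $Q$. It is not a conjunction of two nonconstant functions on disjoint sets of variables.
\end{enumerate}
\end{lemma}

\begin{proof}
A set of variables \emph{touches} a player if it contains one of the player's matches or address variables. A set of at most $k+1$ variables leaves three players $a,b,c$ untouched on each side. To \emph{block} the side with these players, let $a$ beat everyone except $c$, let $c$ beat $a$, and let $b$ beat $c$. Whatever the other variables are, the side then has no champion. Reversing the match $\{a,c\}$ makes $a$ the champion.

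For part 1, let $\rho$ and $\rho'$ differ on $x$. Block the side of $x$ with players untouched by $Q$. On the other side, make an untouched player the champion, and let its address point to the literal on $x$ that is true under $\rho$. Any completion satisfies $F_m[\rho]$ and falsifies $F_m[\rho']$.

For part 2, fix on each side three players $a,b,c$ untouched by $Q$, and call the match $\{a,c\}$ the \emph{key} of the side. Let $x\notin Q$, and let $y$ be the key of the other side. Block the side of $x$ with players untouched by $Q\cup\{x\}$. Block the side of $y$ with its fixed players, but leave $y$ unassigned, and let the address of $a$ point to the literal $x$. Assign all remaining variables other than $x$ and $y$ arbitrarily.

What is left of $F_m[\rho]$ is a clause on the two variables $x$ and $y$. So $F_m[\rho]$ depends on both, and in any decomposition they belong to the same factor. This ties every variable outside $Q$ to the key of the other side, and in particular ties the two keys together. Hence one factor contains all the variables.
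\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:sep}, part 2)]
By Lemma~\ref{lem:psw}, only the lower bound remains. Walk down from the output of a $\decDNNF$ for $F_m$, keeping the assignment $\rho$ made so far, until $k$ variables have been tested. The current node always computes $F_m[\rho]$. Indeed, by Lemma~\ref{lem:mixed} the node is not a sink, and if it is an $\land$-node then one child computes $1$ and we move to the other.

The possible answers give $2^k$ distinct partial assignments. By Lemma~\ref{lem:mixed}, their restrictions are pairwise different functions, whether or not their domains agree. So the circuit has at least $2^k=2^{\Omega(\sqrt n)}$ nodes.
\end{proof}

\section{Optimality of the compilation for treewidth}\label{sec:twlow}

This section shows that both bounds of Theorem~\ref{thm:twup} are tight.

\begin{theorem}\label{thm:twlow}
For all large $N$ and all $1\le k\le\log N$, there is a formula of size at most $N$ and incidence treewidth at most $k$ whose $\decDNNF$ have size $N^{\Omega(\lambda(N,k))}$. Consequently, for each constant $a$, an upper bound of the form $f(k)N^a$ requires $f(k)\ge2^{2^{\Omega(k)}}$.
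\end{theorem}

In particular, incidence treewidth $\log N$ already forces size $N^{\Omega(\log N)}$, although dynamic programming takes polynomial time on such formulas.

\subsection{The formulas}

Let $d$ be a large integer, let $q=3^d$, and let $h\ge q$. Let $T$ be the tree of words of length at most $h$ over $\{0,1,2\}$. We write $|g|$ for the depth of a node $g$, and $T_g$ for its subtree.

Fix a connected bipartite graph $H$, with $q$ vertices on each side and degree at most $22$, in which any two sets of at least $q/4$ vertices on opposite sides are joined by an edge. The union of a Hamiltonian cycle and $20$ random perfect matchings works with positive probability, since $4^q(3/4)^{5q}<1$. By maximality, any two sets of more than $q/2$ vertices on opposite sides are then joined by a matching with more than $q/4$ edges.

Give each node $g$ a \emph{block} $Y_g$ of $q$ variables, and let $Y$ be the union of the blocks. Put a copy of $H$ between the blocks of any two adjacent nodes. The resulting graph $G$ on $Y$ is bipartite and has degree at most $88$.

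A \emph{source} is a node $u=taz$, where $|t|<h/2$, $|a|=3$ and $|z|=d$. Its \emph{pool} is the set of leaves
\[
L_u=u\,2\,\{0,1\}^{h-|u|-1}.
\]
Pools are pairwise disjoint, and $h-|u|-1\ge h/4$. For each leaf $\ell$ in a pool and each assignment $\sigma$ of $Y_\ell$, introduce a variable $x_{\ell,\sigma}$. Let $K_u$ be the disjunction of all $x_{\ell,\sigma}$ with $\ell\in L_u$. The formula $F_{q,h}$ consists of:
\begin{itemize}
\item the clause $y\lor y'$, for each edge $yy'$ of $G$;
\item the clause $x_{\ell,\sigma}\rightarrow(y=\sigma(y))$, for each variable $x_{\ell,\sigma}$ and each $y\in Y_\ell$;
\item the \emph{long clause} $K_{taz}\lor K_{ta'z}$, for all $|t|<h/2$, all distinct $a,a'$ of length $3$, and all $z$ of length $d$.
\end{itemize}

\begin{lemma}\label{lem:formula}
The formula $F_{q,h}$ has size $2^{O(h)}$ and incidence treewidth $O(q)$.
\end{lemma}

\begin{proof}
The size bound follows from $q\le h$ and from the fact that each source occurs in $26$ long clauses.

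Put in the bag of $g$ its block and the block of its parent. Put the clause $K_{taz}\lor K_{ta'z}$ in all bags on the paths from $t$ to the leaves of the two pools. A node $g$ lies between $t$ and one of the two sources for at most $26\sum_{i=0}^{d+3}3^{d+3-i}=O(q)$ clauses, where $i=|g|-|t|$. It lies strictly below a source, on the way to its pool, for at most one source, namely the prefix of $g$ before its last letter $2$. The variables $x_{\ell,\sigma}$ and the binary clauses can be added one at a time in pendant bags.
\end{proof}

\begin{proposition}\label{prop:low}
Let $c=q/(12\log(1+2h/q))$. Every $\decDNNF$ for $F_{q,h}$ has size $2^{\Omega((1+c)h)}$.
\end{proposition}

Fix such a circuit $D$. By inserting redundant tests, we may assume that the two children of each decision node have the same set of variables. The new size is at most quadratic in the old one. Put $\Lambda=\log|D|$.

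Every vertex cover of $G$ extends to a model, so the formula depends on every variable of $Y$. Hence $\Lambda\ge h$, and we may assume that $c\ge1$. This implies $h\le2^q$. We also have $c\le q/12$.

\subsection{A model that the circuit cannot describe}

Let $v$ be a node of $D$ that is visited by some model. Let $\Fix(v)$ be the set of variables of $Y$ on which all models visiting $v$ agree, and let
\[
W(v)=\{g\in T: |Y_g\cap\Fix(v)|\ge q/8\}.
\]
A node $g$ of $T$ is \emph{inside} $v$ if more than half of $Y_g$ lies in $\var(v)$, and \emph{outside} $v$ otherwise. Note that $q$ is odd.

\begin{lemma}\label{lem:marks}
\leavevmode
\begin{enumerate}
\item An edge of $G$ with exactly one end in $\var(v)$ has an end in $\Fix(v)$.
\item A path of $T$ from a node inside $v$ to a node outside $v$ meets $W(v)$.
\item Suppose that a model visiting $v$ sets $x_{\ell,\sigma}$ to $1$, and that $\ell\notin W(v)$. Then $x_{\ell,\sigma}\in\var(v)$ if and only if $\ell$ is inside $v$.
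\end{enumerate}
\end{lemma}

\begin{proof}
If neither end of the edge is fixed, each end is $0$ in some model visiting $v$. Then~\eqref{eq:rect} gives a model in which both are $0$, which is impossible. This proves 1.

For 2, take two adjacent nodes on the path, one inside and one outside. Their blocks are joined by a matching of more than $q/4$ edges that each have exactly one end in $\var(v)$. By 1, one of the two blocks has at least $q/8$ fixed variables.

If 3 fails, the boundary of $\var(v)$ separates $x_{\ell,\sigma}$ from more than half of $Y_\ell$. By~\eqref{eq:rect}, every model visiting $v$ agrees with $\sigma$ on these variables. So $\ell\in W(v)$, a contradiction.
\end{proof}

We shall choose a leaf $p_u\in L_u$ for each source $u$. Given this choice, let $o(u,g)$ be the length of the longest common prefix of $p_u$ and $g$, minus $|u|+1$, or $0$ if this is negative. It counts the free letters of $p_u$ that $g$ predicts. For $t\in T$, define
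\[
\score(v,t)=q\,|W(v)\cap T_t|+\max_M\sum_{(u,g)\in M}o(u,g),
\]
where $M$ ranges over the partial matchings between the sources in $T_t$ and the nodes of $W(v)\cap T_t$.

\begin{lemma}\label{lem:model}
There are an absolute constant $\kappa$, a choice of the leaves $p_u$, and a model $\alpha$ with the following properties. For each source $u$, exactly one variable $x_u$ of $K_u$ is true, and it belongs to the leaf $p_u$. Every node $v$ visited by $\alpha$ satisfies $|\Fix(v)|\le\kappa\Lambda$, and $\score(v,t)\le\kappa\Lambda$ for all $t$.
\end{lemma}

\begin{proof}
Orient the edges of $G$ independently at random, and let $\eta(y)=1$ if some edge points to $y$. This is a vertex cover. Each variable takes each value with probability at most $1-2^{-88}$, and the variables in one colour class of $G$ are independent. So $\eta$ agrees with the fixed values on $\Fix(v)$ with probability at most $(1-2^{-88})^{|\Fix(v)|/2}$.

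Call $v$ \emph{light} if it is visited by some model and $|\Fix(v)|\le\kappa_0\Lambda$. If the constant $\kappa_0$ is large enough, a union bound over the $2^\Lambda$ nodes gives an $\eta$ such that every model extending it visits only light nodes. A light node satisfies $q|W(v)|\le8\kappa_0\Lambda$.

Next choose the leaves $p_u$ independently and uniformly. The sets $W(v)$ do not depend on this choice. For $j\ge1$, the event $o(u,g)\ge j$ has probability at most $2^{-j}$, and it is possible only if $u$ is a proper ancestor of $g$. To specify a matching together with its positive values of $o$, we give for each $g\in W(v)$ either nothing or a pair $(u,j)$. For a light node, the number of specifications is therefore at most
\[
(h^2+1)^{|W(v)|}\le2^{3q|W(v)|}\le2^{24\kappa_0\Lambda}.
\]
The sources in a matching are distinct, so a specification with total value $s$ is realized with probability at most $2^{-s}$. By a union bound, for some choice of the leaves no light node has a matching of value above $(24\kappa_0+2)\Lambda$. Take $\kappa=32\kappa_0+2$.

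Finally, extend $\eta$ by setting $x_u=x_{p_u,\sigma}$ to $1$, where $\sigma$ is the restriction of $\eta$ to $Y_{p_u}$. Set all other variables to $0$.
\end{proof}

\subsection{Finding a node of large score}

Assume for a contradiction that
\begin{equation}\label{eq:small}
\kappa\Lambda\le ch/8 .
\end{equation}
Follow a path $v_0,v_1,\dots$ from the output to the sink $1$. At a decision node, follow $\alpha$. At an $\land$-node, take a child with the larger number of variables of $Y$. The sets $\var(v_s)$ decrease from a superset of $Y$ to the empty set. For $g\in T$, let $\tau(g)\ge1$ be the first time $s$ at which $g$ is outside $v_s$.

\begin{lemma}\label{lem:links}
Let $|t|<h/2$, let $a\ne a'$ have length $3$, and let $s<s'$. At most $q/3$ words $z$ satisfy both $\tau(p_{taz})=s$ and $\tau(p_{ta'z})=s'$.
\end{lemma}

\begin{proof}
We have $o(u,p_u)\ge h/4$ for every source. By Lemma~\ref{lem:model} and~\eqref{eq:small}, each set $W(v_i)$ therefore contains at most $c/2\le q/24$ of the leaves $p_u$. Discard the at most $q/12$ words $z$ for which one of the two leaves lies in $W(v_{s-1})\cup W(v_s)$.

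For a remaining word, put $u=taz$ and $u'=ta'z$. Lemma~\ref{lem:marks} gives
\[
x_u\in\var(v_{s-1})\setminus\var(v_s)\qquad\text{and}\qquad x_{u'}\in\var(v_s).
\]
If $v_{s-1}$ is a decision node, it must test $x_u$, so at most one word remains.

Suppose that $v_{s-1}$ is an $\land$-node. Every long clause has two true literals under $\alpha$, so switching off only $x_u$, or only $x_{u'}$, leaves a model. Both models visit $v_s$, because the path to $v_s$ tests neither variable. By~\eqref{eq:rect}, switching off both also leaves a model. But this falsifies $K_u\lor K_{u'}$, so no word remains.
\end{proof}

Label each leaf $\ell$ by $\mu(\ell)=\tau(\ell)$, and each inner node by the median of the labels of its three children. Every subtree $T_g$ contains a leaf $\ell$ with $\tau(\ell)=\mu(g)$. An inner node is \emph{unstable} if its children do not all have the same label. A subtree is \emph{mixed at time $s$} if it contains a node inside $v_s$ and a node outside $v_s$. By Lemma~\ref{lem:marks}, it then meets $W(v_s)$.

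\begin{lemma}\label{lem:top}
Some node of depth at most $h/4$ is unstable.
\end{lemma}

\begin{proof}
By the choice of the path, there is a time $s$ at which $\var(v_s)$ contains between one third and two thirds of $Y$. Consider the $3^j$ subtrees rooted at depth $j=\lfloor h/4\rfloor$. The blocks of each induce a connected subgraph of $G$. By Lemma~\ref{lem:marks}, at most $|\Fix(v_s)|\le h^2$ of these subgraphs have variables both in and out of $\var(v_s)$.

These exceptional subtrees and the nodes above depth $j$ hold a fraction at most $h^23^{-j}+3^{j-h}<1/3$ of $Y$. So one subtree is entirely inside $v_s$ and another is entirely outside. Their roots have different labels, and thus some node above depth $j$ is unstable.
\end{proof}

The next lemma contains the counterpart of the recurrence for $A_i$ in Section~\ref{sec:comp}.

\begin{lemma}\label{lem:score}
For each unstable node $t$, there is a time $s(t)$ at which $T_t$ is mixed and
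\[
\score(v_{s(t)},t)\ge c\,(h/2-|t|).
\]
\end{lemma}

\begin{proof}
We use induction from the leaves upwards. The subtree of an unstable node has two leaves with different values of $\tau$, so it is mixed at some time. This settles the case $|t|\ge h/2$. Assume that $|t|<h/2$.

\emph{Case 1: there are three pairwise incomparable unstable descendants of $t$ at distance at most $5$.} Name them so that $s(g_1)\le s(g_2)\le s(g_3)$, and let $s=s(g_2)$. The subtree $T_{g_1}$ has a node outside $v_s$, and $T_{g_3}$ has a node inside $v_s$. The path between these nodes lies in $T_t$, avoids $T_{g_2}$, and meets $W(v_s)$. Hence $\score(v_s,t)\ge\score(v_s,g_2)+q$. This suffices because $q\ge5c$.

\emph{Case 2: there are no such descendants.} Call a node $ta$ with $|a|=3$ \emph{quiet} if neither it, nor any child or grandchild of it, is unstable. At most two of these $27$ nodes are not quiet. If all quiet nodes had the same label, at most one grandchild of $t$ would have another label. All children of $t$ would then have the same label, which is false.

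So two quiet nodes have different labels. By Lemma~\ref{lem:links}, one of them, say $b$, satisfies $\tau(p_{bz})\ne\mu(b)$ for at least $q/3$ words $z$. For each such word, let $g(z)$ be the first unstable node on the path from $b$ to $p_{bz}$. It exists because the label changes along this path, and it has label $\mu(b)$. Distinct nodes of this form are incomparable. A node at distance $e$ from $b$ equals $g(z)$ for at most $\max(1,q3^{-e})$ words. Since $b$ is quiet, we always have $e\ge3$.

Call such a node $g$ \emph{early} if $s(g)<\mu(b)$, and \emph{late} otherwise. One of the two classes accounts for at least $q/6$ words. List it as $g_1,\dots,g_m$, by increasing $s(g)$ if it is the early class and by decreasing $s(g)$ if it is the late class.

We claim that, for $l<i$, the subtree $T_{g_l}$ is mixed at time $s(g_i)$. It contains a leaf with $\tau=\mu(b)$. In the early case, this leaf is still inside at time $s(g_i)$, while a node that was outside at time $s(g_l)$ is still outside. In the late case, this leaf is outside at time $s(g_i)$, while a node that is inside at time $s(g_l)\ge s(g_i)$ is inside at time $s(g_i)$ too. This proves the claim.

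Put $E_l=|g_l|-|t|$. Fix $i$ and let $s=s(g_i)$. For each $l<i$, choose $w_l\in W(v_s)\cap T_{g_l}$ and a source $u_l=bz_l$ with $g(z_l)=g_l$. Both $p_{u_l}$ and $w_l$ lie in $T_{g_l}$, so $o(u_l,w_l)\ge E_l-d-4$. The sources $u_l$ are distinct. None of them lies in $T_{g_i}$, because its descendant $p_{u_l}$ does not. We may therefore add the pairs $(u_l,w_l)$ to an optimal matching for $T_{g_i}$. Since $q-d-4\ge q/2$, we obtain
\[
\score(v_s,t)\ge c\,(h/2-|t|)-cE_i+B_i,\qquad\text{where } B_i=\sum_{l<i}(q/2+E_l).
\]
We are done unless $E_i>B_i/c$ for every $i$. Suppose that this is the case.

As $c\le q/12$, we get $E_i>6(i-1)$. Together with $E_1\ge6$, this shows that $g_i$ is at distance at least $i+2$ from $b$. Counting words gives
\[
q/6\le m+q\sum_{i\ge1}3^{-(i+2)}=m+q/18,
\]
and hence $m-1\ge q/12$. On the other hand, $B_{i+1}\ge(1+1/c)B_i+q/2$ and $B_1=0$. Using $c\ge1$, we deduce that
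\[
E_m>\frac{B_m}{c}\ge\frac q2\Bigl((1+1/c)^{m-1}-1\Bigr)\ge\frac q2\Bigl(2^{q/(12c)}-1\Bigr)=h .
\]
This is impossible in a tree of height $h$.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:low})]
Lemmas~\ref{lem:top} and~\ref{lem:score} give a node visited by $\alpha$ whose score is at least $ch/4$. This contradicts Lemma~\ref{lem:model} and~\eqref{eq:small}. Hence $\Lambda>ch/(8\kappa)$, and we already know that $\Lambda\ge h$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:twlow})]
By Lemma~\ref{lem:formula}, there is a constant $C$ such that $F_{q,h}$ has size at most $2^{Ch}$ and incidence treewidth at most $Cq$. If $k$ is large enough, take $h=\lfloor(\log N)/C\rfloor$, and let $q$ be the largest power of $3$ not exceeding $k/C$. Then $q\le h$, and Proposition~\ref{prop:low} gives size $N^{\Omega(\lambda(N,k))}$. If $k$ is bounded, so is $\lambda(N,k)$, and a single clause on $N$ variables suffices.

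For the consequence, fix $\delta>0$ and choose $N$ with $\log N=\lceil k2^{\delta k}\rceil$. For large $k$ we have $\lambda(N,k)\ge1/(2\delta)$. If $\delta$ is small enough in terms of $a$, the lower bound is at least $N^{a+1}$. Therefore $f(k)\ge N\ge2^{2^{\delta k}}$.
\end{proof}

\section{Discussion}

The cost of replacing dynamic programming by exhaustive DPLL depends strongly on the width parameter. It is exponential for polynomial PS-width, quasipolynomial for logarithmic incidence treewidth, and polynomial of fixed degree for bounded incidence treewidth. Constant MIM-width lies in between. Theorem~\ref{thm:psup} gives a quasipolynomial bound there, and we do not know whether polynomial size is possible. We also leave open the polylogarithmic factors between Theorem~\ref{thm:psup} and part 2 of Theorem~\ref{thm:sep}.

Two questions remain for resolution. Identifying the copies of a variable may destroy regularity, so Corollary~\ref{cor:res} does not give regular refutations of the original formula. Moreover, our lower bound concerns satisfiable formulas, and refutations of length $2^{O(k)}N^{O(1)}$ are not excluded.

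\end{document}
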